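\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{Sharp symmetry thresholds and exact decay rates for eternal self-similar solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$, $0<m<\frac{n-2}{n}$ and $\beta>0$. Hsu proved that the positive radial solutions of
$\frac{n-1}{m}\Delta v^m+\frac{2\beta}{1-m}v+\beta x\cdot\nabla v=0$ in $\R^n$ satisfy
$|x|^2v^{1-m}/\log|x|\to A_*$ for an explicit constant $A_*$. We remove the symmetry assumption. All positive solutions are radial, with no condition at infinity, if and only if $m>\frac{n-3}{n-1}$. All solutions with $|x|^2v^{1-m}=O(\log|x|)$ are radial if and only if $m>\frac{n-3}{n+1}$. For every $m$, this bound forces the quotient to converge to a function on the sphere, and we characterize the possible limits. We also classify all solutions with the limit $A_*$. They are radial if $m\ge\frac{n-3}{n+1}$ and form an $(n+1)$-parameter family otherwise.
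\end{abstract}

\section{Introduction}

Throughout, $n\ge3$, $0<m<\frac{n-2}{n}$ and $\beta>0$. A \emph{solution} is a positive $C^2$, hence smooth, function satisfying
\begin{equation}\label{eq}
\frac{n-1}{m}\Delta v^m+\frac{2\beta}{1-m}v+\beta x\cdot\nabla v=0\qquad\text{in }\R^n.
\end{equation}
Equivalently, $e^{-2\beta t/(1-m)}v(e^{-\beta t}x)$ is an eternal solution of $u_t=\frac{n-1}{m}\Delta u^m$. Put
\[
W_v(x)=\frac{|x|^2v(x)^{1-m}}{\log|x|},\qquad A_*=\frac{2(n-1)(n-2-nm)}{\beta(1-m)}.
\]
We call $v$ \emph{log-bounded} if $\limsup_{|x|\to\infty}W_v(x)<\infty$.

\subsection*{Previous results}

Hsu \cite{H1} proved that for each $\eta>0$ there is a unique radial solution with $v(0)=\eta$, and that this also holds for $m=\frac{n-2}{n}$. The main asymptotic theorem of \cite{H1} says that, for $m<\frac{n-2}{n}$, radial solutions satisfy
\begin{equation}\label{rate}
\lim_{|x|\to\infty}W_v(x)=A_*.
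\end{equation}
This sharpened two-sided bounds of Daskalopoulos and Sesum \cite{DS}. The best refinements known to us are due to Choi and Daskalopoulos \cite{CD} for $m=\frac{n-2}{n+2}$ and to Hsu \cite{H2} for the other $m$. They give
\[
r^2v(r)^{1-m}=A_*\Big(\log r-\frac{n-2-(n+2)m}{2(n-2-nm)}\log\log r+K+\cdots\Big)
\]
up to terms of order $1/\log r$, again for radial solutions. For $\beta<0$ on the punctured space, Hsu \cite{H3} recently proved rigidity of eternal solutions that lie below one radial self-similar solution and approach another as $t\to-\infty$.

For $m=\frac{n-2}{n+2}$, the metric $v^{4/(n+2)}dx^2$ is a steady Yamabe soliton whose vector field is a multiple of $x\cdot\nabla$. Rotational symmetry of \emph{gradient} Yamabe solitons was proved under curvature assumptions in \cite{DS,CSZ}. Maeta \cite{M} recently proved it for all complete steady gradient solitons that are not scalar-flat. However, $x\cdot\nabla$ is a gradient for this metric only if $v^{1-m}d(|x|^2)$ is closed, that is, only if $v$ is already radial. So these theorems do not decide whether solutions of \eqref{eq} are radial.

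\subsection*{New results}

Set
\[
m_1=\frac{n-3}{n+1},\qquad m_2=\frac{n-3}{n-1}.
\]

\begin{thm}[Sharp symmetry thresholds]\label{T1}\leavevmode
\begin{enumerate}
\item[(a)] Every solution is radial if and only if $m>m_2$.
\item[(b)] Every log-bounded solution is radial if and only if $m>m_1$.
\item[(c)] Every solution satisfying \eqref{rate} is radial if and only if $m\ge m_1$.
\end{enumerate}
\end{thm}

Thus for $m>m_2$, and in particular for every admissible $m$ when $n=3$, the uniqueness statement and decay rate of \cite{H1} and the expansions of \cite{CD,H2} hold for all solutions. In the Yamabe case, symmetry is unconditional when $n=3$. When $n\ge4$ it holds for log-bounded solutions and fails in general.

The non-radial solutions in (c), and those at the threshold in (b), can be listed completely.

\begin{thm}[Classification]\label{T2}\leavevmode
\begin{enumerate}
\item[(a)] Let $m=m_1$. For each $\eta>0$ and $y\in\R^n$ with $|y|<1$, there is exactly one solution with $v(0)=\eta$ and
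\[
W_v(r\theta)\to A_*\frac{1-|y|^2}{(1-y\cdot\theta)^2}\qquad\text{as $r\to\infty$, uniformly in }|\theta|=1.
\]
These are all the log-bounded solutions.
\item[(b)] Let $m<m_1$ and $\delta=\frac{n-3-(n+1)m}{2(n-2-nm)}\in(0,1)$. For each $\eta>0$ and $y\in\R^n$, there is exactly one solution with $v(0)=\eta$ and
\[
W_v(r\theta)=A_*+\frac{y\cdot\theta+o(1)}{(\log r)^{\delta}}\qquad\text{as $r\to\infty$, uniformly in }|\theta|=1.
\]
These are all the solutions satisfying \eqref{rate}.
\end{enumerate}
\end{thm}

Both theorems rest on an extension of \eqref{rate} that holds for every $m$. Let $S=S^{n-1}$, with its measure normalized to have mass one, and put
\[
p=\frac1m,\qquad \mu=\frac{m}{1-m},\qquad c=2\mu(n-2-2\mu)>0,\qquad L=-\Delta_S+c.
\]
Note that $p\mu=\mu+1$. A \emph{profile} is a positive smooth solution of
\begin{equation}\label{prof}
L\Phi=(\mu+1)\Phi^p\qquad\text{on }S.
\end{equation}
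Given a profile, let $\rho=p\Phi^{p-1}$ and $B=\rho^{-1}L$. The operator $B$ is self-adjoint in $L^2(S,\rho)$ and has discrete spectrum. Since $B\Phi=\mu\Phi$ and $\Phi>0$, its lowest eigenvalue is $\mu$, and this eigenvalue is simple. The linearization of \eqref{prof} is $\rho(B-\mu-1)$.

Let $E_\Phi$ be the sum of the eigenspaces of $B$ with eigenvalue less than $\mu+1$. Its dimension is the Morse index of $\Phi$. We call $\Phi$ \emph{Morse--Bott} if the profiles near $\Phi$ form a smooth manifold of dimension $\dim\ker(B-\mu-1)$. This includes the case of a trivial kernel.

\begin{thm}[Exact decay rate without symmetry]\label{T3}\leavevmode
\begin{enumerate}
\item[(a)] For every log-bounded solution there is a profile $\Phi$ such that
\begin{equation}\label{lim}
W_v(r\theta)\to\frac{n-1}{m\beta}\,\Phi(\theta)^{p-1}\qquad\text{uniformly on $S$ as }r\to\infty.
\end{equation}
If $\Phi$ is Morse--Bott, the error is $O((\log r)^{-\eps})$ for some $\eps>0$.
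\item[(b)] Every profile occurs. More precisely, let $\F_\Phi$ be the set of solutions satisfying \eqref{lim} with error $O((\log r)^{-\eps})$ for some $\eps>0$. Then $\F_\Phi$ is exactly the family $\{v_\xi:\xi\in E_\Phi\}$ of pairwise distinct solutions constructed in Proposition \ref{exist}, where $\xi$ records the free coefficients of the expansion at infinity. For every $\eta>0$, each line in $E_\Phi$ parallel to $\Phi$ contains exactly one $\xi$ with $v_\xi(0)=\eta$.
\end{enumerate}
\end{thm}

For $m<m_1$ there can be many profiles. Dancer, Guo and Wei \cite{DGW} found infinitely many when $p$ lies between $\frac{n+1}{n-3}$ and the Joseph--Lundgren exponent of dimension $n-1$. We do not classify the solutions that fail to be log-bounded when $m\le m_2$, nor those outside $\F_\Phi$ when $\Phi$ is not Morse--Bott.

The idea of the proofs is that, in the variable $\tau=\log\log|x|$, equation \eqref{eq} is a singular perturbation of a backward gradient flow on the sphere. The exponents $m_2$ and $m_1$ are the mass-critical and Sobolev-critical fast diffusion exponents in dimension $n-1$. Theorem \ref{T3}(b) is analogous to the description of ancient gradient flows by the Morse index in \cite{CM}.

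\section{Preliminaries and a priori estimates}

Dividing $v$ by $(\frac{n-1}{m\beta})^{1/(1-m)}$, we may assume that $\beta=\frac{n-1}{m}$. The equation becomes
\begin{equation}\label{norm}
\Delta v^m+av+x\cdot\nabla v=0,\qquad a=\frac{2}{1-m}<n.
\end{equation}
Write $x=e^s\theta$ and $U(s,\theta)=|x|^{2\mu}v(x)^m$. Then $W_v=U^{p-1}/s$, and \eqref{norm}, multiplied by $|x|^a$, reads
\begin{equation}\label{cyl}
\N(U):=U_{ss}+bU_s-LU+(U^p)_s=0,\qquad b=n-2-4\mu.
\end{equation}
We identify $v$ with $U$. The function $U$ and its derivatives are $O(e^{2\mu s})$ as $s\to-\infty$. Log-boundedness means that $U\le Cs^\mu$ for $s\ge1$. The translate $U(s+h,\theta)$ corresponds to the solution $e^{ah}v(e^hx)$. Constants $C$ may depend on the solutions under consideration, and $\|\cdot\|_q$ is the norm of $L^q(S)$. Note that
\[
m\le m_1\iff 4\mu\le n-3\iff b\ge1.
\]

\subsection*{Profiles}

The constant profile $\Phi_0$ satisfies $\Phi_0^{p-1}=(1-m)c=A_*$ and $\rho=c/\mu$. For this profile, the eigenvalue of $B$ on spherical harmonics of degree $j$ is
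\[
\mu+\frac{j(j+n-2)}{2(n-2-2\mu)}.
\]
It exceeds $\mu+1$ for $j\ge2$. For $j=1$ it equals $\mu+1-\delta$, where $\delta=\frac{n-3-(n+1)m}{2(n-2-nm)}$ has the sign of $m_1-m$.

\begin{lem}\label{profiles}\leavevmode
\begin{enumerate}
\item[(i)] If $m>m_1$, then $\Phi_0$ is the only profile. It is Morse--Bott and $E_{\Phi_0}=\R\Phi_0$.
\item[(ii)] If $m=m_1$, the profiles are given by $\Phi^{p-1}=A_*(1-|y|^2)(1-y\cdot\theta)^{-2}$ with $|y|<1$. Each is Morse--Bott and has $E_\Phi=\R\Phi$.
\item[(iii)] If $m<m_1$, then $\Phi_0$ is Morse--Bott and $E_{\Phi_0}=\operatorname{span}\{1,\theta_1,\dots,\theta_n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectral claims in (i) and (iii) were just checked. Let $N=n-1\ge2$. By a theorem of Gidas--Spruck and Bidaut-V\'eron--V\'eron \cite[Theorem 6.1]{BV}, positive solutions of $-\Delta\Phi+c\Phi=\Phi^p$ on $S^N$ are constant if $p>1$, $(N-2)p<N+2$ and $0<(p-1)c<N$. These conditions hold when $m>m_1$, which proves (i).

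If $m=m_1$, then $N\ge3$, $p=\frac{N+2}{N-2}$ and $c=\frac{N(N-2)}4$. So \eqref{prof} is the Yamabe equation on $S^N$. By Obata's theorem \cite{O}, its positive solutions are the conformal transforms of $\Phi_0$, which form the $n$-dimensional manifold in (ii). By conformal covariance of $L$, the operator $B$ has the same spectrum for all of them. For $\Phi_0$ the Morse index is $1$ and the kernel has dimension $n$.
\end{proof}

\subsection*{Estimates valid for all solutions}

\begin{lem}\label{basic}
Every solution satisfies
\[
U_s\ge0,\qquad \min_SU(s,\cdot)\ge2^{-n}\int_SU(s,\cdot),\qquad \int_SU(s,\cdot)^p\le Cs^{\mu+1}\quad(s\ge1).
\]
\end{lem}

\begin{proof}
We first recall the comparison argument of Herrero and Pierre \cite{HP}, which needs no growth condition. Let $u,\tilde u$ be positive smooth solutions of $u_t=\Delta u^m$ on $\R^n\times[0,\infty)$ with $u\le\tilde u$ at $t=0$. Put $d=(u-\tilde u)_+$ and $f=(u^m-\tilde u^m)_+\le d^m$. Kato's inequality gives $d_t\le\Delta f$ in distributions.

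Let $\psi=\zeta((x-x_0)/R)^a$, where $\zeta\ge0$ is a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Since $a-2=am$, we have $|\Delta\psi|\le CR^{-2}\psi^m$. By H\"older's inequality, $Y=\int d\,\psi$ satisfies $Y'\le CR^{n(1-m)-2}Y^m$. Hence $Y(t)\le CR^n(t/R^2)^{1/(1-m)}$. The function $\int_0^tf\,dt'$ is subharmonic, because its Laplacian is at least $d(\cdot,t)$. The mean value inequality and Jensen's inequality bound its value at $x_0$ by $Ct(t/R^2)^{\mu}$. Letting $R\to\infty$ gives $u\le\tilde u$.

Following B\'enilan and Crandall \cite{BC}, apply this to $u=e^{-at}v(e^{-t}x)$ and $\tilde u=k^{1/(1-m)}u(x,t/k)$ with $k>1$. Differentiating at $k=1$ gives $tu_t\le u/(1-m)$. That is,
\[
\frac{v}{1-m}+t(av+x\cdot\nabla v)\ge0\qquad\text{in $\R^n$, for all }t>0.
\]
Therefore $av+x\cdot\nabla v\ge0$. This says that $U_s\ge0$ and that $v^m$ is superharmonic.

If $|x|=r$, then $v(x)^m$ is at least the average of $v^m$ over $B_{2r}(x)$. This is at least $2^{-n}$ times the average over $B_r(0)$, which in turn is at least the average over $\partial B_r(0)$. The second claim follows.

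Finally, let $\bar U=\int_SU$. Integrating \eqref{cyl} over $(-\infty,s)\times S$ gives
\[
\bar U'+b\bar U+\int_SU^p=c\int_{-\infty}^s\bar U.
\]
Since $\bar U'\ge0$, for $s\ge1$ we get $\int_SU^p\le C+Cs\bar U\le C+Cs(\int_SU^p)^{1/p}$. Young's inequality gives the third claim, because $p/(p-1)=\mu+1$.
\end{proof}

We obtain pointwise bounds by combining monotonicity with estimates for $L^{-1}$, in the spirit of Bonforte and V\'azquez \cite{BoV}. For $R\ge1$, the function $U_R(t,\theta)=R^{-\mu}U(Rt,\theta)$ satisfies
\[
LU_R=(U_R^p)_t+bR^{-1}(U_R)_t+R^{-2}(U_R)_{tt}.
\]
Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. For $0<h\le1$ put $P_{t,h}=\int\chi(\sigma)U_R(t+h\sigma,\cdot)\,d\sigma$. Monotonicity and integration by parts give, pointwise on $S$,
\begin{equation}\label{avg}
U_R(t)\le P_{t,h}\le U_R(t+h),\qquad |LP_{t,h}|\le Ch^{-2}\big(U_R^p+R^{-1}U_R\big)(t+h).
\end{equation}
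Recall that $L^{-1}$ is bounded from $L^q(S)$ to $L^\infty(S)$ for $q>\frac{n-1}2$, and from $L^\infty(S)$ to $C^{1,1/2}(S)$.

\begin{prop}\label{upper}
If $m>m_2$, every solution is log-bounded.
\end{prop}

\begin{proof}
The hypothesis says that $p(1-\frac2{n-1})<1$. Choose $q>\frac{n-1}2$ with $\gamma:=p(1-\frac1q)<1$, and let $M(t)=1+\|U_R(t)\|_\infty$. By Lemma \ref{basic}, $\|U_R(t)^p\|_1\le C$ for $t\le2$, uniformly in $R$. Interpolation gives $\|(U_R^p+U_R)(t)\|_q\le CM(t)^\gamma$. So \eqref{avg} yields
\[
M(t)\le Ch^{-2}M(t+h)^\gamma\qquad(1\le t<t+h\le2).
\]
Iterate this along $t_j=2-2^{-j}$. Since $M(t_j)\le M(2)<\infty$ and $\gamma<1$, we obtain $M(1)\le\prod_{j\ge0}(4^{j+1}C)^{\gamma^j}$. This bound is finite and independent of $R$.
\end{proof}

\begin{lem}\label{lower}
Every log-bounded solution satisfies $U\ge s^\mu/C$ for $s\ge1$.
\end{lem}

\begin{proof}
Let $\ell(R)=\|U_R(1)\|_\infty$. Taking $t=h=1$ in \eqref{avg} gives
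\[
\ell(R)\le C\big(\ell(2R)^{p-1}+R^{-1}\big)\ell(2R).
\]
So there are $\eps>0$ and $R_0$ such that $\ell(R)\le\ell(2R)$ whenever $R\ge R_0$ and $\ell(2R)\le\eps$. Repeated halving shows that $\ell(R)\ge\min\{\eps,\min_{[R_0,2R_0]}\ell\}>0$ for all $R\ge R_0$. Since $U_R(2)$ is uniformly bounded, \eqref{avg} with $q=n$ also gives $\ell(R)\le C\|U_R(2)\|_1^{1/n}$. Hence $\int_SU(s,\cdot)\ge s^\mu/C$, and the second claim of Lemma \ref{basic} finishes the proof.
\end{proof}

\section{Convergence: proof of Theorem \ref{T3}(a)}

Let $U$ be log-bounded, and write $U=s^\mu V(\tau,\theta)$ with $\tau=\log s$. By Lemma \ref{lower}, $C^{-1}\le V\le C$ for $\tau\ge0$. Define
\[
J(\phi)=\int_S\tfrac12|\nabla\phi|^2+G(\phi),\qquad G(t)=\frac c2t^2-\frac{\mu+1}{p+1}t^{p+1},
\]
so that $J'(\phi)=L\phi-(\mu+1)\phi^p$. For any positive function $V$, a computation gives
\begin{equation}\label{Veq}
s^{-\mu}\N(s^\mu V)=(V^p)_\tau-J'(V)+e^{-2\tau}V_{\tau\tau}+a_1V_\tau+a_0V,
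\end{equation}
where $a_1=be^{-\tau}+(2\mu-1)e^{-2\tau}$ and $a_0=b\mu e^{-\tau}+\mu(\mu-1)e^{-2\tau}$. In our case both sides vanish. For integers $k\ge0$ put
\[
\chi_k(\tau)=\chi(\tau-k),\qquad V_k=\int\chi_kV\,d\tau,\qquad d_k=e^{-k}+\|V_\tau\|_{L^2((k,k+1)\times S)}.
\]
Then $\|V(\tau)-V_k\|_2\le d_k$ for $k\le\tau\le k+1$.

\medskip\noindent\emph{Step 1: energy.}
Let $\E(\tau)=J(V)-\frac12e^{-2\tau}\|V_\tau\|_2^2$. For large $\tau$,
\begin{equation}\label{mono}
\E'=\int_S(pV^{p-1}+a_1+e^{-2\tau})V_\tau^2+a_0VV_\tau\ \ge\ C^{-1}\|V_\tau\|_2^2-Ce^{-2\tau}.
\end{equation}
Multiplying the equation by $\chi_kV$ and integrating by parts gives
\begin{equation}\label{test}
\iint\chi_k\big(|\nabla V|^2+e^{-2\tau}V_\tau^2+VG'(V)\big)=\frac{p}{p+1}\iint\chi_k(V^{p+1})_\tau+O(e^{-k}).
\end{equation}
One more integration by parts shows that the right side is bounded. Hence $\int\chi_k\E\,d\tau$ is bounded. By \eqref{mono}, $\E$ has a finite limit $\E_\infty$, and $\sum d_k^2<\infty$.

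\medskip\noindent\emph{Step 2: limit points.}
Average the equation against $\chi_k$. Moving all $\tau$-derivatives onto $\chi_k$ and the coefficients shows that $\|LV_k\|_\infty\le C$. Thus $\{V_k\}$ is precompact in $C^1(S)$. If we leave the derivative on the term $(V^p)_\tau$, and use $\|\int\chi_kV^p\,d\tau-V_k^p\|_2\le Cd_k$, we get
\begin{equation}\label{grad}
\|J'(V_k)\|_2\le Cd_k\to0.
\end{equation}
So every limit point $\Phi$ of $(V_k)$ is a profile. The right side of \eqref{test} is $O(d_k)$. Therefore, along a subsequence with $V_k\to\Phi$,
\[
\E_\infty=\lim\iint\chi_k\big(G(V)-\tfrac12VG'(V)\big)=\int_SG(\Phi)-\tfrac12\Phi G'(\Phi)=J(\Phi).
\]

\medskip\noindent\emph{Step 3: the \L ojasiewicz--Simon inequality.}
Since $G$ is analytic on $(0,\infty)$, Simon's theorem \cite[Theorem 3]{S} gives, for each profile $\Phi$, an exponent $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
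|J(\phi)-J(\Phi)|\le C\|J'(\phi)\|_2^{1/(1-\vartheta)}
\end{equation}
for $\phi$ close to $\Phi$ in $C^{2,1/2}(S)$.

As is well known, one can take $\vartheta=\frac12$ if $\Phi$ is Morse--Bott. Indeed, write $\phi=\Psi+z$, where $\Psi$ is a nearby profile and $z$ is orthogonal to the tangent space $\ker J''(\Psi)$. Then $\|z\|_{H^2}\le C\|J'(\phi)\|_2$ and $|J(\phi)-J(\Psi)|\le C\|z\|_{H^2}^2$, while $J(\Psi)=J(\Phi)$.

Inequality \eqref{LS} also holds for smooth $\phi$ that are only $C^1$-close to $\Phi$ and satisfy $\|J'(\phi)\|_2\le1$. To see this, apply it to
\[
\hat\phi=(\mu+1)L^{-1}\phi^p=\phi-L^{-1}J'(\phi).
\]
This function is $C^{2,1/2}$-close to $\Phi$. It satisfies $\|J'(\hat\phi)\|_2\le C\|J'(\phi)\|_2$ and $|J(\hat\phi)-J(\phi)|\le C\|J'(\phi)\|_2^2$.

Cover the compact set of limit points of $(V_k)$ by finitely many such neighbourhoods. By \eqref{grad}, there is $\vartheta\in(0,\frac12]$ with $|J(V_k)-\E_\infty|\le Cd_k^{1/(1-\vartheta)}$ for large $k$.

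\medskip\noindent\emph{Step 4: convergence in $L^2$.}
Apply Jensen's inequality to the gradient term of $\E$, and expand $G$ about $V_k$. The linear term averages to zero, so $\int\chi_k\E\,d\tau\ge J(V_k)-Cd_k^2$. Let $\Sigma_k=\sum_{j\ge k}d_j^2$. By \eqref{mono}, for large $k$,
\[
\Sigma_k\le C\Big(\E_\infty-\int\chi_k\E\,d\tau+Cd_k^2\Big)\le Cd_k^{1/(1-\vartheta)}.
\]
By concavity, $\Sigma_k^\vartheta-\Sigma_{k+1}^\vartheta\ge\vartheta\Sigma_k^{\vartheta-1}d_k^2\ge d_k/C$. Hence $\sum_{j\ge k}d_j\le C\Sigma_k^\vartheta$, and $V(\tau)$ converges in $L^2(S)$ to a single profile $\Phi$.

If $\Phi$ is Morse--Bott, we may now take $\vartheta=\frac12$. Then $\Sigma_k\le C(\Sigma_k-\Sigma_{k+1})$. So $\Sigma_k$ decays geometrically, and $\|V(\tau)-\Phi\|_2=O(e^{-\eps\tau})$ for some $\eps>0$.

\medskip\noindent\emph{Step 5: uniform convergence.}
Let $\omega(R)=R^{-1}+\sup_{1/2\le t\le2}\|U_R(t)-t^\mu\Phi\|_2$, which tends to $0$. For $0<h\le\frac12$ and $t\in\{1-h,1\}$, put
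\[
f=P_{t,h}-\Phi\int\chi(\sigma)(t+h\sigma)^\mu\,d\sigma.
\]
Then $\|f\|_2\le\omega$, and $\|f\|_{C^1}\le Ch^{-2}$ by \eqref{avg}. By interpolation,
\[
\|f\|_\infty\le C\|f\|_2^{2/(n+1)}\|f\|_{C^1}^{(n-1)/(n+1)}\le Ch^{-2}\omega^{2/(n+1)}.
\]
Since $P_{1-h,h}\le U_R(1)\le P_{1,h}$, it follows that
\[
\|V(\log R)-\Phi\|_\infty\le Ch+Ch^{-2}\omega^{2/(n+1)}.
\]
Choosing $h^3=\omega^{2/(n+1)}$ proves both assertions of Theorem \ref{T3}(a). \qed

\section{The difference of two solutions}

Fix a profile $\Phi$. In our variables, $\F_\Phi$ consists of the solutions with $U=s^\mu(\Phi+O(s^{-\eps}))$ for some $\eps>0$. For two solutions put
\[
I[U,\tilde U](s,\theta)=\int_{-\infty}^s(U-\tilde U)(s',\theta)\,ds'.
\]
If $U\in\F_\Phi$, then $U(\cdot+h)\in\F_\Phi$ and
\begin{equation}\label{shift}
I[U(\cdot+h),U]=\int_s^{s+h}U\,ds'=hs^\mu\Phi+O(s^{\mu-\eps}).
\end{equation}
Let $X_\nu$ be the space of functions $f$ of $(\tau,\theta)$ with $e^{-\nu\tau}f\in L^2((0,\infty)\times S)$. As before, $\tau=\log s$.

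\begin{prop}\label{lead}
Let $U,\tilde U\in\F_\Phi$ be distinct. Then there are an eigenvalue $\lambda<\mu+1$ of $B$, a corresponding eigenfunction $\psi\ne0$, and $\nu<\lambda$ such that $I[U,\tilde U]-e^{\lambda\tau}\psi\in X_\nu$.
\end{prop}

\begin{proof}
Put $w=U-\tilde U$, $I=I[U,\tilde U]$ and $\kappa=p\int_0^1(tU+(1-t)\tilde U)^{p-1}dt$. For some $\eps\in(0,1)$ we have $w=O(s^{\mu-\eps})$ and $\kappa=s(\rho+O(s^{-\eps}))$ as $s\to\infty$. In particular, $I\in X_\nu$ for some $\nu<\mu+1$. Subtracting the two equations gives
\begin{equation}\label{weq}
w_{ss}+((b+\kappa)w)_s=Lw.
\end{equation}
Integrating in $s$ gives $I_{ss}+(b+\kappa)I_s=LI$, that is,
\begin{equation}\label{Ieq}
(e^{-2\tau}I_\tau)_\tau+DI_\tau=LI,\qquad D=(b+\kappa)e^{-\tau}+e^{-2\tau}=\rho+O(e^{-\eps\tau}).
\end{equation}

\medskip\noindent\emph{Step 1: if $I\in X_\nu$, then $I_\tau\in X_\nu$.}
For large $k$, let $\zeta(\tau)\in[0,1]$ be a translate of a fixed cutoff, equal to $1$ on $[k,k+1]$ and supported in $(k-1,k+2)$. Multiplying \eqref{Ieq} by $\zeta^4I_\tau$ gives the first inequality below, and multiplying it by $\zeta^3I$ gives the second:
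\[
\iint\zeta^4I_\tau^2\le C\iint\zeta^3\big(e^{-2\tau}I_\tau^2+|\nabla I|^2+cI^2\big)\le C\iint\zeta^2|I||I_\tau|.
\]
These use only that $D$ lies between two positive constants. By the Cauchy--Schwarz inequality, $\int_k^{k+1}\|I_\tau\|_2^2\le C\int_{k-1}^{k+2}\|I\|_2^2$. Multiply by $e^{-2\nu k}$ and sum over $k$.

\medskip\noindent\emph{Step 2: improving the weight.}
Suppose that $I\in X_\nu$, and choose $\nu'\in[\nu-\eps,\nu-\eps/2]$ outside the spectrum of $B$. By \eqref{Ieq} and Step 1,
\[
I_\tau-BI=f+g_\tau,\qquad f=(1-D/\rho)I_\tau\in X_{\nu'},\qquad g=-e^{-2\tau}I_\tau/\rho\in X_{\nu'}.
\]
Expand in an orthonormal eigenbasis $(\psi_j)$ of $L^2(S,\rho)$, with eigenvalues $\lambda_j$. The coefficients satisfy
\[
(I_j-g_j)'-\lambda_j(I_j-g_j)=f_j+\lambda_jg_j.
\]
Form a particular solution by variation of constants, integrating from $\infty$ if $\lambda_j>\nu'$ and from $0$ if $\lambda_j<\nu'$. By Young's convolution inequality, its norm in $e^{\nu'\tau}L^2(0,\infty)$ is at most
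\[
\frac{\|f_j\|+\lambda_j\|g_j\|}{|\lambda_j-\nu'|}\le C(\|f_j\|+\|g_j\|),
\]
with $C$ independent of $j$. So the particular solutions sum to an element of $X_{\nu'}$. The homogeneous terms $c_je^{\lambda_j\tau}$ vanish when $\lambda_j\ge\nu$, because $I\in X_\nu$. The finitely many with $\lambda_j<\nu'$ belong to $X_{\nu'}$. Hence
\[
I-\sum_{\nu'<\lambda_j<\nu}c_je^{\lambda_j\tau}\psi_j\in X_{\nu'}.
\]
If the sum is nonzero, its leading term proves the proposition. Otherwise $I\in X_{\nu'}$, and we repeat the step. After finitely many repetitions, either we are done or $I\in X_0$.

\medskip\noindent\emph{Step 3: $I\in X_0$ is impossible.}
In that case $I_\tau\in X_0$, so
\[
\int_R^{2R}\|w\|_1\,ds=\int_{\log R}^{\log2R}\|I_\tau\|_1\,d\tau\to0.
\]
Kato's inequality applied to \eqref{weq} gives $|w|_{ss}+((b+\kappa)|w|)_s\ge L|w|$ in distributions. Test this with $\zeta(s/R)$, where now $\zeta\ge0$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Since $\kappa\le C(1+|s|)$ and $w$ decays exponentially as $s\to-\infty$,
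\[
c\int_{-R}^R\|w\|_1\,ds\le C\int_{R\le|s|\le2R}\|w\|_1\,ds\to0.
\]
Thus $w=0$, a contradiction.
\end{proof}

\section{Solutions with prescribed asymptotics}

For $\xi\in E_\Phi$, let $\xi_\lambda$ denote its component in $\ker(B-\lambda)$.

\begin{prop}\label{exist}
For every profile $\Phi$ there are solutions $U_\xi\in\F_\Phi$, $\xi\in E_\Phi$, with the following property. If $\xi\ne\xi'$ and $\lambda$ is the largest eigenvalue with $\xi_\lambda\ne\xi'_\lambda$, then, for some $\eps>0$,
\begin{equation}\label{param}
I[U_\xi,U_{\xi'}]=\lambda^{-1}s^\lambda(\xi_\lambda-\xi'_\lambda)+O(s^{\lambda-\eps}).
\end{equation}
If $m\le m_1$, then also $U_\xi=Z_\xi+O(1/s)$, where $Z_\xi$ is the finite expansion \eqref{formal} below.
\end{prop}

We write $v_\xi$ for the corresponding function on $\R^n$.

\begin{proof}
Let $U^{\rm rad}$ be a radial solution, which exists by \cite{H1}. If $m>m_1$, then $\Phi=\Phi_0$ and $E_\Phi=\R\Phi_0$ by Lemma \ref{profiles}. Moreover, $U^{\rm rad}\in\F_\Phi$ by \eqref{rate} and Theorem \ref{T3}(a). In view of \eqref{shift}, we can take $U_{\mu h\Phi_0}=U^{\rm rad}(\cdot+h)$.

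From now on let $m\le m_1$, so that $b\ge1$.

\medskip\noindent\emph{Step 1: an approximate solution.}
Let $\Gamma$ be the set of nonempty finite sums, with repetitions allowed, of the numbers $\mu+1-\lambda$, where $\lambda<\mu+1$ is an eigenvalue of $B$. This set contains $1$ and has finitely many elements in each bounded interval. We look for
\begin{equation}\label{formal}
Z=Z_\xi=s^\mu\Big(\Phi+\sum_{\sigma\in\Gamma,\ \sigma\le\mu+2}e^{-\sigma\tau}Q_\sigma(\tau,\theta)\Big),
\end{equation}
where each $Q_\sigma$ is a polynomial in $\tau$ with coefficients in $C^\infty(S)$. Substitute this into \eqref{Veq} and expand the powers about $\Phi$. The coefficient of $e^{-\sigma\tau}$ vanishes exactly when
\[
(\partial_\tau+T_\sigma)Q_\sigma=F_\sigma,\qquad T_\sigma=\mu+1-\sigma-B.
\]
Here $F_\sigma$ is a polynomial in $\tau$ determined by $\Phi$ and the $Q_{\sigma'}$ with $\sigma'<\sigma$.

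On $(\ker T_\sigma)^\perp$, the unique polynomial solution is the finite sum $\sum_j(-1)^jT_\sigma^{-j-1}\partial_\tau^jF_\sigma$. On $\ker T_\sigma$ we integrate in $\tau$, prescribing the value $\xi_{\mu+1-\sigma}$ at $\tau=0$. This determines the $Q_\sigma$ inductively. All remaining terms have exponents strictly greater than $\mu+2$. Hence, uniformly on $S$ as $s\to\infty$,
\begin{equation}\label{Z}
\N(Z)=O(s^{-2}),\qquad pZ^{p-1}=s(\rho+o(1)),\qquad pZ^{p-2}Z_s=\mu\rho+o(1).
\end{equation}

Let $\xi,\xi',\lambda$ be as in the statement. Their polynomials $Q_\sigma$ agree for $\sigma<\mu+1-\lambda$, and differ by $\xi_\lambda-\xi'_\lambda$ for $\sigma=\mu+1-\lambda$. Thus
\[
Z_\xi-Z_{\xi'}=s^{\lambda-1}(\xi_\lambda-\xi'_\lambda)+O(s^{\lambda-1-\eps}).
\]
Since $\lambda>0$, \eqref{param} will follow by integration once we find a solution $U_\xi=Z+O(1/s)$.

\medskip\noindent\emph{Step 2: barriers.}
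For $\Lambda\ge0$ put
\[
g=s^{-1}+g_1,\qquad g_1=\Lambda e^{-s/2},\qquad U^\pm=Z\pm g\Phi.
\]
We claim that there is $s_0\ge2$, \emph{independent of $\Lambda$}, such that $\pm\N(U^\pm)<0$ wherever $s\ge s_0$ and $U^\pm>0$.

Let $t=\pm g\Phi/Z>-1$ and $H(t)=((1+t)^{p-1}-1)/t$. The function $H$ extends continuously to $[-1,\infty)$, with $H(0)=1/\mu$ and $H(-1)=1$. Using $L\Phi=\mu\rho\Phi$, we find $\N(U^\pm)=\N(Z)\pm\Phi\,\mathcal T$, where
\[
\mathcal T=g''+bg'-\mu\rho g+pZ^{p-1}(1+t)^{p-1}g'+pZ^{p-2}Z_sH(t)g.
\]
Since $b\ge1$, for $s\ge2$ we have
\[
g''+bg'\le-g_1/4,\qquad sg'\le-g,\qquad g'\le-g_1/2.
\]
Fix a small $t_0>0$, depending only on $p$ and $\Phi$. If $|t|>t_0$, then $g\ge s^\mu/C$, and so $g_1\ge g/2$ for large $s$. We now use \eqref{Z} in three cases. The constants and the $o(1)$ terms do not depend on $\Lambda$, and the final inequalities hold for large $s$.
\begin{itemize}
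\item If $|t|\le t_0$, then
\[
\mathcal T/g\le\rho\big(-\mu-(1+t)^{p-1}+\mu H(t)\big)+o(1)\le-\mu\rho/2,
\]
because the bracket equals $-\mu$ at $t=0$.
\item If $-1<t\le-1+t_0$, then $\mathcal T/g\le-\frac18+\mu\rho(H(t)-1)+o(1)\le-\frac1{16}$.
\item If $t>-1+t_0$ and $|t|>t_0$, then $H(t)\le C(1+t)^{p-1}$ and $g'\le-g/4$. Hence
\[
\mathcal T/g\le-\mu\rho+(1+t)^{p-1}(C-s/C)\le-\mu\rho.
\]
\end{itemize}
In every case $\mathcal T\le-g/C\le-1/(Cs)$. This dominates $\N(Z)=O(s^{-2})$ and proves the claim.

Extend $Z+\Phi/s$ from $\{s\ge s_0\}$ to a smooth positive function $Z^+$ on $\R\times S$ that equals $1$ for $s\le0$. Extend $U^+$ as $Z^++g_1\Phi$. If $\Lambda$ is large, then on $\{s\le s_0\}$ we have $U^+_s\le0$, and therefore
\[
\N(U^+)\le U^+_{ss}+bU^+_s-LU^+\le C-g_1\Phi/4<0.
\]
Fix such a $\Lambda$, large enough that also $U^-(s_0,\cdot)<0$.

\medskip\noindent\emph{Step 3: an exact solution.}
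For $\phi=v^m$, equation \eqref{norm} reads
\begin{equation}\label{phi}
\Delta\phi+\operatorname{div}(x\phi^p)-(n-a)\phi^p=0.
\end{equation}
It obeys the following comparison principle. Let $\phi_1$ and $\phi_2>0$ be smooth on an open set $\Omega$. Suppose that $O=\{\phi_1>\phi_2\}$ is relatively compact in $\Omega$, and that $\phi_1$ is a subsolution and $\phi_2$ a supersolution on $O$. Then $O$ is empty. Indeed, with $z=\mathbf 1_O(\phi_1^p-\phi_2^p)$, Kato's inequality gives
\[
\Delta(\phi_1-\phi_2)_++\operatorname{div}(xz)\ge(n-a)z.
\]
Integrating and using $n>a$ yields $z=0$.

Positive constants are subsolutions of \eqref{phi}. The radial solutions $|x|^{-2\mu}U^{\rm rad}(\log|x|+h)$ are superharmonic, so by \eqref{rate} they tend to infinity uniformly on each ball as $h\to\infty$. The lower-order terms of \eqref{phi} are linear in $\nabla\phi$. Hence, for each large $R$, the method of ordered sub- and supersolutions \cite{AC} gives a positive classical solution $\phi^{(R)}$ in $\{|x|<e^R\}$ with boundary values $e^{-2\mu R}Z(R,\theta)$.

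Put $U^{(R)}=|x|^{2\mu}\phi^{(R)}$. At $s=R$ we have $U^-<U^{(R)}<U^+$. Also $U^{(R)}<U^+$ near $x=0$, and $U^-<0$ at $s=s_0$. Comparison gives
\[
U^{(R)}\le U^+\quad(s\le R),\qquad U^{(R)}\ge U^-\quad(s_0\le s\le R).
\]
Fix $s_1>s_0$ with $U^->0$ for $s\ge s_1$. In the ball $\{|x|<e^{s_1}\}$, compare $\phi^{(R)}$ with a small constant and with a large radial solution. It follows that on each compact subset of $\R^n$, the functions $\phi^{(R)}$ lie between positive constants independent of $R$. By interior elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\R^n)$ to a positive solution. The limit $U_\xi$ satisfies $|U_\xi-Z|\le g\Phi=O(1/s)$ for $s\ge s_0$.
\end{proof}

\section{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
The solutions $U_\xi$ are pairwise distinct by \eqref{param}. Let $U\in\F_\Phi$, and start with any $\xi\in E_\Phi$. If $U\ne U_\xi$, Proposition \ref{lead} gives a leading term $s^\lambda\psi$ of $I[U,U_\xi]$ with $\psi\in E_\Phi$. Put $\xi'=\xi+\lambda\psi$. By \eqref{param},
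\[
I[U,U_{\xi'}]=I[U,U_\xi]-I[U_{\xi'},U_\xi]\in X_\nu\qquad\text{for some }\nu<\lambda.
\]
So either $U=U_{\xi'}$, or the leading eigenvalue of $I[U,U_{\xi'}]$ is strictly smaller than $\lambda$. There are only finitely many eigenvalues below $\mu+1$. The process therefore ends with $U$ equal to a member of the family.

By \eqref{shift} and \eqref{param}, $I[U_\xi(\cdot+h),U_{\xi+\mu h\Phi}]\in X_\nu$ for some $\nu<\mu$. Since $\mu$ is the lowest eigenvalue, Proposition \ref{lead} forces $U_{\xi+\mu h\Phi}=U_\xi(\cdot+h)$. Hence $v_{\xi+\mu h\Phi}(0)=e^{ah}v_\xi(0)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By Lemma \ref{profiles}(ii), every profile has the stated form, is Morse--Bott, and has $E_\Phi=\R\Phi$. By Theorem \ref{T3}, every log-bounded solution belongs to some $\F_\Phi$, and each $\F_\Phi$ contains exactly one solution with $v(0)=\eta$.

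(b) By Lemma \ref{profiles}(iii) and Theorem \ref{T3}, the solutions satisfying \eqref{rate} are exactly the $v_\xi$ with $\xi=\xi_0+y'\cdot\theta$, where $\xi_0\in\R$ and $y'\in\R^n$. For given $y'$ and $\eta$, exactly one $\xi_0$ gives $v_\xi(0)=\eta$.

The set $\Gamma$ is generated by $\delta$ and $1$, so its smallest element is $\delta<1$. Therefore $F_\delta=0$ and $Q_\delta=y'\cdot\theta$. It follows that $s^{-\mu}U_\xi=\Phi_0+s^{-\delta}(y'\cdot\theta+o(1))$. Raising this to the power $p-1$ gives the stated expansion, with $y=(p-1)\Phi_0^{p-2}y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $m>m_1$. By Lemma \ref{profiles}(i) and Theorem \ref{T3}, there is exactly one log-bounded solution with $v(0)=\eta$. The radial solution is log-bounded by \eqref{rate}, so it is that solution. If $m=m_1$, Theorem \ref{T2}(a) with $y=0$ shows in the same way that solutions satisfying \eqref{rate} are radial. The solutions with $y\ne0$ in Theorem \ref{T2} are not radial. This proves (b) and (c).

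If $m>m_2$, every solution is log-bounded by Proposition \ref{upper}. Since $m_2\ge m_1$, it is radial by (b).

Finally, let $0<m\le m_2=\frac{(n-1)-2}{n-1}$, so that $n-1\ge3$. The existence theorem of \cite{H1}, applied in dimension $n-1$, gives a positive radial solution $\tilde v$ of \eqref{norm} on $\R^{n-1}$. It is not constant, because positive constants do not solve \eqref{norm}. Then $v(x)=\tilde v(x_1,\dots,x_{n-1})$ solves \eqref{norm} on $\R^n$. This solution is non-constant but constant along the $x_n$-axis, so it is not radial. This proves (a).
\end{proof}

\end{document}
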